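\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[The Borcea and Tang--Zhang conjectures]{The Borcea and Tang--Zhang conjectures for sufficiently high degree polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C15, 30C10}

\begin{abstract}
Sendov's conjecture, now a theorem, is the weakest member of two families of inequalities, conjectured by Borcea and by Tang and Zhang. Each family is indexed by an exponent in $[1,\infty]$, and each is known for exponents at least $2$. We prove both conjectures for all exponents once the degree exceeds an absolute constant. Both follow from one sharp inequality: if $a$ is a simple zero of $f$ and $c\in\C$, then a random zero $\lambda$ and a random critical point $\zeta$ can be coupled so that $\E\frac{|\lambda-c|}{|\zeta-a|}\ge1$. We determine the cases of equality. We also deduce that the Tang--Zhang conjecture holds in every degree for some exponent less than $2$. The proof combines majorization, a compactness argument, and the positive definiteness of a limiting profile of $f'$.
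\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a complex polynomial of degree $n\ge2$, and put $m\coloneqq n-1$. Let $\lambda$ be uniformly distributed among the zeroes $\lambda_1,\dots,\lambda_n$ of $f$, and let $\zeta$ be uniformly distributed among the zeroes $\zeta_1,\dots,\zeta_m$ of $f'$, both listed with multiplicity. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and set
$$\sigma_p(f)\coloneqq\min_{c\in\C}\|\lambda-c\|_p\qquad(1\le p\le\infty).$$
Thus $\sigma_\infty(f)$ is the radius of the smallest disk containing the zeroes. Sendov's conjecture says that every zero is within $\sigma_\infty(f)$ of a critical point. It is the limiting case of each of the next two statements.

\begin{conjecture}[Borcea {\cite[Conjecture 1]{kppss}}]\label{borcea}
If $f(a)=0$ and $p\ge1$, then $f'$ has a zero within distance $\sigma_p(f)$ of $a$.
\end{conjecture}

\begin{conjecture}[Tang--Zhang {\cite[Conjecture 1.10]{tz}}]\label{tangzhang}
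If the zeroes of $f$ lie in the closed unit disk, $f(a)=0$, and $s\ge1$, then $\sum_{j=1}^{n-1}|a-\zeta_j|^{-s}\ge n-1$.
\end{conjecture}

Both become stronger as the exponent decreases, and both are trivial if $a$ is a multiple zero. The earlier results closest to ours are the following.
\begin{itemize}
\item Tao \cite{tao} proved Sendov's conjecture for all sufficiently large $n$.
\item Mazur \cite{mazur} proved it for all $n$. The argument was streamlined by Tao \cite{digest}; see also \cite{an,borrego}.
\item Zhang \cite{zhang-tz} proved Conjecture \ref{tangzhang} for $s\ge2$, with the cases of equality.
\item Zhang \cite{zhang-b} and Bouthat--Fallat \cite{bf} proved Conjecture \ref{borcea} for $p\ge2$. The case $p=1$ is known for $n\le3$ \cite[\S4]{kppss}.
\item In another direction, Zhang \cite{zhang-s} proved Schmeisser's conjecture, which replaces $a$ in Sendov's conjecture by any point in the convex hull of the zeroes.
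\end{itemize}
To our knowledge, neither conjecture was known for any exponent in $[1,2)$, even for large $n$. For a simple zero $a$ of $f$ and $c\in\C$, define
$$M(f,a,c)\coloneqq\max\E\frac{|\lambda-c|}{|\zeta-a|},$$
where the maximum is over all couplings (joint distributions) of $\lambda$ and $\zeta$.

\begin{theorem}[Main theorem]\label{main}
There is an absolute constant $n_0$ such that
$$M(f,a,c)\ge1$$
whenever $f$ has degree $n\ge n_0$, $a$ is a simple zero of $f$, and $c\in\C$. Equality holds if and only if, up to a constant factor, either
\begin{itemize}
\item[(i)] $f(z)=(z-c)^n-(a-c)^n$, or
\item[(ii)] $f(z)=(z-a)(z-w)^{n-1}$ and $c$ lies on the segment from $w$ to $\frac{a+w}2$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{holder}
Let $n\ge n_0$, let $a$ be a simple zero of $f$, and let $1\le p,s\le\infty$ with $\frac1p+\frac1s=1$. Then
\begin{equation}\label{conj-exp}
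\sigma_p(f)\left\|\frac1{a-\zeta}\right\|_s\ge1.
\end{equation}
In particular, Conjectures \ref{borcea} and \ref{tangzhang} hold for all $n\ge n_0$ and all exponents. Equality in \eqref{conj-exp} holds exactly for the polynomials in \textup{(i)} if $1<p<\infty$, and exactly for those in \textup{(i)} and \textup{(ii)} if $p\in\{1,\infty\}$.
\end{corollary}

Indeed, \eqref{conj-exp} follows from H\"older's inequality, and its cases $p=1$ and $p=\infty$ are the strongest cases of the two conjectures. The equality cases are checked in Examples \ref{ex1} and \ref{ex2}. The case $p=s=2$ already strengthens both quadratic theorems for large $n$. We also obtain an improvement that is valid in all degrees.

\begin{theorem}\label{alldeg}
There is an absolute constant $s_0<2$ such that Conjecture \ref{tangzhang} holds for every $n\ge2$ and every $s\ge s_0$.
\end{theorem}

We expect that $M(f,a,c)\ge1$ for all $n\ge2$, but we have not proved this. The two conjectures therefore remain open in finitely many degrees, and our method gives no numerical value for $n_0$ or $s_0$. Theorem \ref{alldeg} relies on the computer-assisted theorem of \cite{zhang-tz}. Theorem \ref{main} uses no computation and does not assume Sendov's conjecture.

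\begin{example}[Regular polygon]\label{ex1}
If $f=z^n-1$, $a=1$ and $c=0$, then $|\lambda-c|=|\zeta-a|=1$. Hence $M(f,a,c)=1$, and equality holds in \eqref{conj-exp}.
\end{example}

\begin{example}[Multiple zero]\label{ex2}
Let $f=(z-1)(z+b)^m$ with $0\le b\le1$, and let $a=1$, $c=0$. One critical point is at distance $(1+b)/n$ from $a$, and the others are at $-b$. Lemma \ref{basic}(i) below gives
$$mM(f,a,c)=\frac n{1+b}\cdot\frac{m+b}n+\frac{(m-1)b}{1+b}=m.$$
Equality holds in \eqref{conj-exp} for $p=1,\infty$, since $\sigma_1(f)=(1+b)/n$ and $\sigma_\infty(f)=(1+b)/2$. It fails for $1<p<\infty$ and $n\ge3$. Indeed, equality in H\"older's inequality would force $|\lambda-c'|$, for some $c'$, to take a value with probability $1/m$. Finally, if $\frac1p+\frac1s>1$, then the left side of \eqref{conj-exp} is $O(n^{1-1/p-1/s})$, so the exponents cannot be improved.
\end{example}

\begin{example}[Near-counterexamples]\label{ex3}
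Let $f=(z-a)(z+1)^k(z-1)^l$, where $k+l=m$, $k$ and $l$ are comparable, and $a=(k-l)/m$. Apart from $\pm1$, the critical points solve $m(z-a)^2=1-z^2$, and one finds that $M(f,a,0)\le1+O(n^{-1/2})$. So the theorem is asymptotically sharp far away from both extremal families.
\end{example}

Following \cite{tao}, we argue by contradiction along a sequence of degrees. The function $c\mapsto M(f,a,c)$ is continuous and tends to infinity with $|c|$, so it has a minimum. If $c=a$, then the independent coupling, the AM--GM inequality and the identity $\prod_{\lambda_i\ne a}|a-\lambda_i|=n\prod_j|a-\zeta_j|$ give $M(f,a,a)\ge\frac mn n^{1/m}$, which exceeds $1$ for $n\ge3$. If $c\ne a$, an affine change of variable makes $c=0$ and $a=1$. In view of Examples \ref{ex1} and \ref{ex2}, Theorem \ref{main} therefore reduces to the following statement.

\begin{theorem}[Sequential form]\label{contr}
There is no sequence of degrees $n\to\infty$ and monic polynomials $f=f^{(n)}$ of degree $n$, each with a simple zero at $1$, such that
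$$M\coloneqq M(f,1,0)=\min_{c\in\C}M(f,1,c)\le1$$
and $f$ is neither $z^n-1$ nor $(z-1)(z+b)^m$ with $0\le b\le1$.
\end{theorem}

Until the end of Section \ref{outlier-sec} we assume that such a sequence exists. Let $z_1,\dots,z_m$ be the zeroes other than $1$, and put
$$u_i\coloneqq\frac1{1-z_i},\qquad q_j\coloneqq\frac1{1-\zeta_j},\qquad r_j\coloneqq1-q_j=-\zeta_jq_j,\qquad\rho_j\coloneqq|q_j|.$$
Order the critical points so that $\rho_1\ge\dots\ge\rho_m$. Set $\mu\coloneqq\frac1m\sum_jq_j$ and $\alpha\coloneqq\frac1m\sum_j\rho_j$, and define
$$F(t)\coloneqq\frac{f'(1-t)}{f'(1)}=\prod_{j=1}^m(1-tq_j),\qquad J\coloneqq n\int_0^1F(t)\,dt.$$
We write $F_j$ and $F_{ij}$ for this product with the indicated factors omitted. Finally, with $h(y)\coloneqq y-1-\log y\in[0,\infty]$, put
$$S_1\coloneqq\sum_{j=1}^mh(\rho_j/\alpha),\qquad S_2\coloneqq\sum_{i=1}^nh(\alpha|\lambda_i|),\qquad S\coloneqq S_1+S_2.$$
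Note that $S_2$ contains the term $h(\alpha)$.

\begin{lemma}[Basic relations]\label{basic}\
\begin{itemize}
\item[(i)] (Rearrangement) Let $x_1\ge\dots\ge x_n$ be the moduli of the zeroes, and let $y_j\coloneqq\frac{(n-j)x_j+jx_{j+1}}n$ for $1\le j\le m$. Then $mM=\sum_j\rho_jy_j$ and $\alpha\E|\lambda|\le M$. For every permutation $\pi$ we have $|\zeta_{\pi(1)}|\le y_1$ and
\begin{equation}\label{abel}
\sum_j\rho_j|\zeta_{\pi(j)}|+(\rho_1-\rho_2)(y_1-|\zeta_{\pi(1)}|)\le mM.
\end{equation}
In particular $\sum_j|r_j|\le mM\le m$.
\item[(ii)] (Moments) We have $\E\lambda=\E\zeta$, $\sum q_j=2\sum u_i$, and $\sum q_j^2=(\sum u_i)^2+3\sum u_i^2$.
\item[(iii)] (Values at the origin) We have $J=-f(0)\prod q_j$ and $F(1)=\prod r_j=\frac{f'(0)}n\prod q_j$. Hence $F(1)/J=\E\lambda^{-1}$ if $J\ne0$. Moreover,
\begin{equation}\label{upper}
\alpha|J|\le e^{-S}.
\end{equation}
\item[(iv)] (Integration by parts) We have
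\begin{align}
1&=F(1)+\frac mn\mu J+\int_0^1t\sum_jq_j^2F_j(t)\,dt,\label{parts}\\
1&=(1-\mu)F(1)+\mu J+\frac1m\int_0^1t\sum_{i<j}(q_i-q_j)^2F_{ij}(t)\,dt.\label{centred}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The maximum defining $M$ is attained by pairing the decreasing rearrangements of $|\lambda|$ and $|1-\zeta|^{-1}$ on $[0,1]$, and $y_j$ is the average of the former over $[\frac{j-1}m,\frac jm]$. This gives the formula for $M$. The independent coupling gives $\alpha\E|\lambda|\le M$.

By a theorem of Pereira \cite{pereira} and Malamud \cite{malamud}, there are $T_{ji}\ge0$ with $\sum_iT_{ji}=1$, $\sum_jT_{ji}=m/n$ and $\zeta_j=\sum_iT_{ji}\lambda_i$. Hence any $k$ of the numbers $|\zeta_j|$ have sum at most $y_1+\dots+y_k$. Summation by parts now gives \eqref{abel}.

(ii) Compare coefficients in $f$ and $f'$, using $f(1+w)=f'(1)w\prod(1+wu_i)$ and $f'(1+w)=f'(1)\prod(1+wq_j)$.

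(iii) The identities follow from $f(0)=-\int_0^1f'$ and $f'(1)=n/\prod q_j$. Thus $\alpha|J|=\prod_j(\rho_j/\alpha)\prod_i\alpha|\lambda_i|$. The first product is $e^{-S_1}$. The second is at most $e^{-S_2}$, because $\sum_i\alpha|\lambda_i|\le n$.

(iv) Since $F_j=F+tq_jF_j$, we have
$$F'=-m\mu F-t\sum_jq_j^2F_j,\qquad\big((1-t\mu)F\big)'=-n\mu F-t\sum_jq_j(q_j-\mu)F_j.$$
The last sum equals $\frac1m\sum_{i<j}(q_i-q_j)^2F_{ij}$, because $q_iF_i-q_jF_j=(q_i-q_j)F_{ij}$. Integrate over $[0,1]$.
\end{proof}

The formula for $J$ and the identity \eqref{parts} come from the proof of Sendov's conjecture \cite{mazur,digest}. Centring at $\mu$, as in \eqref{centred}, is an idea of Zhang \cite{zhang-tz}. Quadratic versions of \eqref{upper} and of the bound on $\sum|r_j|$ appear in \cite{zhang-b}. Those works control at least the second moment of the $q_j$. Here we do not, and a few of the $q_j$ may dominate all the others. The following dichotomy deals with this difficulty.

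\begin{theorem}[Limiting behaviour]\label{dichotomy}
We have $F(1)=o(1)$. After passing to a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $\mu J=1+o(1)$.
\item[(ii)] $\rho_1\to\infty$, both $q_1$ and $\sum_{j\ge2}q_j$ equal $(1+o(1))\rho_1$, and $\sum_{j\ge2}\rho_j^2=o(\rho_1^2)$.
\end{itemize}
\end{theorem}

We prove this in Section \ref{limit-sec}. After rescaling, $F$ converges to a product of characteristic functions of probability measures. The integral of such a product can vanish in only one way, which leads to case (ii). Section \ref{polygon-sec} shows that case (i) forces Example \ref{ex1}, and Section \ref{outlier-sec} shows that case (ii) forces Example \ref{ex2}. Theorem \ref{alldeg} is proved in Section \ref{all-sec}.

\subsection{Asymptotic notation}
A quantity is \emph{fixed} if it does not depend on $n$. Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$ with $C$ fixed, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. We write $X=o(Y)$ if $|X|\le\eps_nY$ with $\eps_n\to0$. All estimates are uniform in the indices $i,j$. The letters $\delta,C$ denote fixed positive constants that may change from line to line. We pass to subsequences freely and take $n$ large.

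\section{Control of the limiting profile}\label{limit-sec}

We begin with the only step that uses the optimality of the centre $c=0$.

\begin{lemma}\label{endpoint}
$F(1)=o(1)$.
\end{lemma}

\begin{proof}
Suppose that $|F(1)|\gtrsim1$ along a subsequence. By Lemma \ref{basic}(iii),
$$|F(1)|\le e^{-S_1}\frac1n\sum_{i=1}^n\Pi_i,\qquad\Pi_i\coloneqq\prod_{k\ne i}\alpha|\lambda_k|\le\exp\Big(1-\sum_{k\ne i}h(\alpha|\lambda_k|)\Big)\le e.$$
So $S_1=O(1)$. Also $\Pi_i\gtrsim1$ for at least two values of $i$, whence $S_2=O(1)$. Consequently all the numbers $\rho_j/\alpha$ and $\alpha|\lambda_i|$, including $\alpha$, are $\asymp1$. Moreover, both families equal $1+o(1)$ in mean square.

By \eqref{upper}, $|\E\lambda^{-1}|=|F(1)/J|\gtrsim1$. Since $(\alpha\lambda)^{-1}=\alpha\overline\lambda+O\big(\big|\alpha|\lambda|-1\big|\big)$, the point $c\coloneqq\E\lambda$ satisfies $|\alpha c|\gtrsim1$. By Cauchy--Schwarz,
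$$M(f,1,c)^2\le\E|\alpha\lambda-\alpha c|^2\cdot\frac1m\sum_j(\rho_j/\alpha)^2=1-|\alpha c|^2+o(1).$$
But $M\ge\alpha\E|\lambda|=1-o(1)$, which contradicts the minimality of $M$.
\end{proof}

\subsection{Decay of $F$}
Introduce the non-negative quantities
$$g\coloneqq m-\sum_j|r_j|,\quad d_j\coloneqq|r_j|-\Re r_j,\quad D\coloneqq\sum_jd_j,\quad B\coloneqq\Big(\sum_j(|r_j|-1)^2\Big)^{1/2}.$$
Then $m\Re\mu=g+D$ and $A\coloneqq\sum_j\rho_j^2=B^2+2D$. Also,
\begin{equation}\label{imag}
(\Im q_j)^2=d_j(|r_j|+\Re r_j)\le2(1+\rho_j)d_j.
\end{equation}
We will study $F$ at the scale $1/\gamma$, where
$$\gamma\coloneqq m\Re\mu+\sqrt A\le2m\alpha.$$

\begin{lemma}[Pointwise decay]\label{decay}
For $0\le t\le1$, each of $F(t)$, $F_j(t)$ and $F_{ij}(t)$ is
$$O\big(\exp(-\delta t(g+B+(1-t)D))\big).$$
\end{lemma}

\begin{proof}
By continuity we may take $t<1$. Put $v_j\coloneqq t(|r_j|-1)>-1$ and $\psi(v)\coloneqq\min(v^2,|v|)$. We have $\log(1+v_j)\le v_j-\frac14\psi(v_j)$ and
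$$|1-tq_j|^2=(1+v_j)^2-2t(1-t)d_j.$$
It follows that
\begin{equation}\label{factor}
|1-tq_j|\le\exp\Big(v_j-\frac{\psi(v_j)+t(1-t)d_j}{20}\Big).
\end{equation}
Indeed, if $v_j\le1$, then $|1-tq_j|\le(1+v_j)e^{-t(1-t)d_j/4}$. If $v_j>1$, then $|r_j|>2$, so $td_j\le2t|r_j|\le4\psi(v_j)$.

The right side of \eqref{factor} is $\gtrsim1$: its exponent is positive when $v_j>1$, and $td_j\le4$ when $v_j\le1$. So all the products in question are bounded by a constant times the product of these right sides over all $j$. Finally, $\sum v_j=-tg$, and the subadditivity of $y\mapsto\min(y,\sqrt y)$ gives $\sum\psi(v_j)\ge\psi(tB)\ge tB-1$.
\end{proof}

\begin{lemma}[Localization]\label{local}
We have $\gamma\to\infty$, and for each fixed $T\ge1$,
$$\int_{T/\gamma}^1\Big(\gamma|F(t)|+t\sum_j\rho_j^2|F_j(t)|\Big)dt\lesssim e^{-\delta T}+o(1),$$
where $\delta$ and the implied constant are independent of $T$.
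\end{lemma}

\begin{proof}
Put $H\coloneqq g+B$. If $H=O(1)$, then $r_k=o(1)$ for some index $k$. Otherwise, along a subsequence all $|r_j|$ would be $\gtrsim1$, so that $\log|F(1)|=\sum\log|r_j|=-g+O(B^2)$. This contradicts Lemma \ref{endpoint}.

Suppose that $\gamma=O(1)$ along a subsequence. Then $H=O(1)$, and the index $k$ has $\rho_k=1+o(1)$ and $\zeta_k=o(1)$. On the other hand $\rho_m\le\sqrt{A/m}=o(1)$, so $|\zeta_m|\to\infty$. Applying \eqref{abel} to the transposition of $k$ and $m$ gives
$$(\rho_k-\rho_m)(|\zeta_m|-|\zeta_k|)\le g=O(1),$$
which is impossible. Hence $\gamma\to\infty$, and therefore $\gamma\asymp H+D$.

On $[0,\frac12]$, Lemma \ref{decay} bounds $F$ and $F_j$ by $O(e^{-\delta\gamma t})$. As $A\le\gamma^2$, the interval $[T/\gamma,\frac12]$ contributes $O(e^{-\delta T})$. On $[\frac12,1]$ the bound is $O(e^{-\delta H-\delta D(1-t)})$. We may assume that either $H\to\infty$ or $H=O(1)$.

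If $H\to\infty$, the contribution of $[\frac12,1]$ is $O\big((\gamma+A)e^{-\delta H}/(1+D)\big)=o(1)$.

If $H=O(1)$, then $\gamma\asymp A\asymp D\to\infty$. The products $F$ and $F_j$ with $j\ne k$ contain the factor $1-tq_k=1-t+o(1)$, and Lemma \ref{decay} applies to the remaining factors. Since $\rho_k=O(1)$, the contribution of $[\frac12,1]$ is
$$\lesssim\int_{1/2}^1\big(D(1-t+o(1))+1\big)e^{-\delta D(1-t)}\,dt=o(1).\qedhere$$
\end{proof}

\subsection{Positivity}
The next lemma describes the possible limits of $F$ whose integral vanishes.

\begin{lemma}\label{positive}
Let $\xi,\kappa\ge0$, and let $\beta_1,\beta_2,\dots\in\C$ have non-increasing moduli, with $\sum|\beta_j|^2<\infty$ and $\sum(|\beta_j|+\Re\beta_j)\le\xi$. Suppose that $\xi,\kappa,\beta_1$ are not all zero, and put
\begin{equation}\label{profile}
\Phi(\tau)\coloneqq e^{-\xi\tau-\kappa\tau^2/2}\prod_j(1-\beta_j\tau)e^{\beta_j\tau}\qquad(\tau\ge0).
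\end{equation}
Then $\Phi$ is integrable. If $\int_0^\infty\Phi(\tau)e^{-i\omega\tau}d\tau=0$ for some $\omega\in\R$, then $\beta_1>0$, $\xi=2\beta_1$, and $\omega=\kappa=\beta_2=0$.
\end{lemma}

\begin{proof}
Put $\xi'\coloneqq\xi-\sum(|\beta_j|+\Re\beta_j)\ge0$. Then
$$\Phi(\tau)=e^{-\xi'\tau}e^{-\kappa\tau^2/2}\prod_j\varphi_{\beta_j}(\tau),\qquad\varphi_\beta(\tau)\coloneqq(1-\beta\tau)e^{-|\beta|\tau+i\tau\Im\beta}.$$
Extend all these functions to $\R$ by the rule $\varphi(-\tau)=\overline{\varphi(\tau)}$. For $\beta\ne0$ and $w\coloneqq|\beta|+i(\omega-\Im\beta)$, we have
\begin{equation}\label{laplace}
\int_0^\infty\varphi_\beta(\tau)e^{-i\omega\tau}d\tau=\frac1w-\frac\beta{w^2}.
\end{equation}
The real part of this is $|\beta|/|w|^2-\Re(\beta/w^2)\ge0$. It vanishes for at most one $\omega$, since $\arg w$ is strictly monotone with values in $(-\frac\pi2,\frac\pi2)$. So $\varphi_\beta$ is the characteristic function of a bounded continuous probability density with at most one zero. The first two factors of $\Phi$, when non-constant, are the characteristic functions of a Cauchy density and a Gaussian density, and these have no zeroes.

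At least one factor of $\Phi$ is non-constant. Choose one, and let $k$ be its density. By L\'evy's continuity theorem, the product of the other factors is the characteristic function of a probability measure $\nu$. Thus $\Phi$ is integrable, and Fourier inversion gives
$$\Re\int_0^\infty\Phi(\tau)e^{-i\omega\tau}d\tau=\pi\int_\R k(\omega-y)\,d\nu(y).$$
If this vanishes, then $k$ has a zero and $\nu$ is a point mass. Every non-constant factor tends to zero at infinity, so there is only one such factor, and $\Phi=\varphi_{\beta_1}$. Finally, \eqref{laplace} vanishes only if $w=\beta$, that is, only if $\beta>0$ and $\omega=0$.
\end{proof}

\begin{remark}
Suppose that $\kappa=0$, $\xi'>0$, and only finitely many $\beta_j$ are non-zero. Then the integral is a multiple of the permanent of a diagonally dominant rank-one perturbation of the identity. In that case its non-vanishing is an instance of a theorem of Barvinok \cite{barvinok}, which suggested the lemma.
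\end{remark}

\subsection{Proof of Theorem \ref{dichotomy}}
We have $\sum|q_j/\gamma|^2\le1$, and so $|q_j/\gamma|\le j^{-1/2}$. By a diagonal argument we may assume that $q_j/\gamma\to\beta_j$ for each fixed $j$, and that
$$\frac{m\Re\mu}\gamma\to\xi,\qquad\frac A{\gamma^2}\to\kappa+\sum_j|\beta_j|^2,\qquad\omega_n\coloneqq\frac{m\Im\mu}\gamma\to\omega\in[-\infty,\infty].$$
Here $\xi,\kappa\ge0$ and $\xi+(\kappa+\sum|\beta_j|^2)^{1/2}=1$. Since $d_j/\gamma\to|\beta_j|+\Re\beta_j$ and $D\le m\Re\mu$, the hypotheses of Lemma \ref{positive} hold.

For fixed $N$, the bound \eqref{imag} and $D\le\gamma$ give $\sum_{j>N}(\Im q_j/\gamma)^2\le2N^{-1/2}+o(1)$. By Cauchy--Schwarz,
$$\sum_{j>N}(q_j/\gamma)^2=\kappa+\sum_{j>N}|\beta_j|^2+O(N^{-1/4})+o(1).$$
Now write
\begin{equation}\label{weier}
e^{i\omega_n\tau}F(\tau/\gamma)=e^{-\tau m\Re\mu/\gamma}\prod_j(1-\tau q_j/\gamma)e^{\tau q_j/\gamma}.
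\end{equation}
For the factors with $j>N$, use $(1-w)e^w=\exp(-w^2/2+O(|w|^3))$. Letting $n\to\infty$ and then $N\to\infty$, we see that \eqref{weier} converges locally uniformly to the function $\Phi$ in \eqref{profile}.

Suppose first that $\omega=\pm\infty$. As $|(1-w)e^w|\le e^{|w|^2/2}$, the entire functions
$$\tau\mapsto e^{i\omega_n\tau}\tau\sum_j(q_j/\gamma)^2F_j(\tau/\gamma)$$
are uniformly bounded on compact subsets of $\C$, and hence so are their derivatives. An integration by parts shows that, for each fixed $T$, the interval $[0,T/\gamma]$ contributes $O(1/|\omega_n|)$ to the integral in \eqref{parts}. By Lemma \ref{local} the whole integral is $o(1)$. Together with Lemma \ref{endpoint}, this gives (i).

Now suppose that $\omega$ is finite. By Lemma \ref{local},
\begin{equation}\label{Jlimit}
\frac{\gamma J}n\to\int_0^\infty\Phi(\tau)e^{-i\omega\tau}d\tau.
\end{equation}
If the limit is zero, then Lemma \ref{positive} gives (ii). Otherwise \eqref{upper} gives $e^{-S}\gtrsim m\alpha/\gamma\ge\frac12$. Thus $S=O(1)$ and $\gamma\asymp m\alpha$. In particular $\rho_j=O(\alpha)$ for all $j$, so $\sqrt A=o(\gamma)$ and $\Phi(\tau)=e^{-\tau}$. The limit in \eqref{Jlimit} is then $1/(1+i\omega)$, while $m\mu/\gamma\to1+i\omega$. This gives (i). \qed

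\section{Reaching a contradiction near a regular polygon}\label{polygon-sec}

\begin{theorem}\label{polygon}
In case \textup{(i)} of Theorem \ref{dichotomy}, $f=z^n-1$ for all large $n$.
\end{theorem}

\begin{proof}
Put $\Delta\coloneqq S+1-|\mu|/\alpha\ge0$. By \eqref{upper},
\begin{equation}\label{gain}
|\mu J|\le\frac{|\mu|}\alpha e^{-S}\le e^{-\Delta},
\end{equation}
so $\Delta=o(1)$. Therefore $\alpha$, all the $\rho_j$ and all the $|\lambda_i|$ are $1+O(\sqrt\Delta)$, and $|\mu|,|J|=1+o(1)$. The variance of the $q_j$ satisfies
$$V\coloneqq\frac1m\sum_j|q_j-\mu|^2=\frac1m\sum_j(\rho_j-\alpha)^2+\alpha^2-|\mu|^2\lesssim\Delta.$$
We have $\E\lambda=\E\zeta=1-1/\mu+O(\sqrt\Delta)$. We also have $\overline{\E\lambda}=\E\lambda^{-1}+O(\sqrt\Delta)$, and $\E\lambda^{-1}=F(1)/J$. Hence
$$\eps\coloneqq\Big(\frac1m\sum_j|r_j|^2\Big)^{1/2}=(V+|1-\mu|^2)^{1/2}\lesssim\sqrt\Delta+|F(1)|=o(1).$$
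The AM--GM inequality gives $|F(1)|\le\eps^m$, so in fact $\eps\lesssim\sqrt\Delta$.

Since $g\ge m(1-\eps)$, Lemma \ref{decay} gives $F_{ij}(t)=O(e^{-\delta mt})$. As $\frac1m\sum_{i<j}|q_i-q_j|^2=mV$, the identity \eqref{centred} yields
$$|1-\mu J|\lesssim\eps^{m+1}+V/m=o(\Delta).$$
But \eqref{gain} gives $|1-\mu J|\gtrsim\Delta$. So for large $n$ we have $\Delta=0$, and hence $\eps=0$. Every critical point is then at the origin.
\end{proof}

\section{Reaching a contradiction near a multiple zero}\label{outlier-sec}

To complete the proof of Theorem \ref{contr}, it remains to establish the following.

\begin{theorem}\label{outlier}
In case \textup{(ii)} of Theorem \ref{dichotomy}, for all large $n$ we have $f=(z-1)(z+b)^m$ with $0\le b\le1$.
\end{theorem}

We first locate the critical points approximately. We then keep the $z_i$ away from $1$, and finish with an exact computation in terms of the zeroes. Write
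$$Q\coloneqq\rho_1,\quad\theta\coloneqq\frac Qm,\quad\Gamma\coloneqq\sum_{j\ge2}q_j,\quad A'\coloneqq\sum_{j\ge2}\rho_j^2,\quad D'\coloneqq\sum_{j\ge2}d_j.$$
Thus $\rho_2=o(Q)$. Also $\theta\le1+\frac1m$, because $|r_1|\le m$. For the zeroes, write
$$x\coloneqq\max_i|z_i|,\quad x_*\coloneqq\min(x,1),\quad\eta\coloneqq x-x_*,\quad K\coloneqq\frac1m\sum_i(|z_i|+\Re z_i).$$
We will use the bound
\begin{equation}\label{y1}
y_1\ge\frac{m(1+\eta)+x_*}n,
\end{equation}
and the following identity, which is checked by clearing denominators:
\begin{equation}\label{reu}
\Re u_i=\frac1{1+|z_i|}+\frac{|u_i|^2(1-|z_i|)(|z_i|+\Re z_i)}{1+|z_i|}.
\end{equation}

\begin{proposition}[Location of the critical points]\label{locate}
We have $\theta=\frac1{1+x}+o(1)$, $\eta=o(1/m)$ and $K=o(1)$. Moreover, $|r_j|\le\frac12+o(1)$ for all $j\ge2$.
\end{proposition}

\begin{proof}
From $F=(1-tq_1)F_1$ we get $\int_0^1F_1-q_1\int_0^1tF_1=J/n$. Next, integrate the identity $(tF_1)'=F_1-\Gamma tF_1-t^2\sum_{j\ge2}q_j^2F_{1j}$. Combining the two results gives
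\begin{equation}\label{exact}
(q_1-\Gamma)\int_0^1tF_1(t)\,dt=F_1(1)-\frac Jn+\sum_{j\ge2}q_j^2\int_0^1t^2F_{1j}(t)\,dt.
\end{equation}
Since $B\ge Q-2$, Lemma \ref{decay} bounds $F_1(t)$ and $F_{1j}(t)$ by $O(e^{-\delta Qt})$ on $[0,1]$. Since $\Gamma=(1+o(1))Q$ and $A'=o(Q^2)$, both $F_1(\tau/Q)$ and $F_{1j}(\tau/Q)$ tend to $e^{-\tau}$ locally uniformly, and uniformly in $j$. The integrals in \eqref{exact} are therefore $(1+o(1))Q^{-2}$ and $(2+o(1))Q^{-3}$.

Also $n\alpha\ge Q$ and $S\ge h(\alpha)+h(Q/\alpha)\gtrsim\sqrt Q$. So \eqref{upper} gives $J/n=o(Q^{-2})$, and we conclude that
$$q_1-\Gamma=\frac2Q\sum_{j\ge2}q_j^2+o(A'/Q)+o(1).$$
By \eqref{imag}, $\Re\sum_{j\ge2}q_j^2\ge A'-4(1+\rho_2)D'$. Hence
\begin{equation}\label{lowerQ}
Q-\Re\Gamma\ge(2-o(1))A'/Q-o(D')-o(1).
\end{equation}

Now apply \eqref{abel} with $\pi$ the identity. We have $\sum_{j\ge2}|r_j|=m-1-\Re\Gamma+D'$, and $\rho_2(|\zeta_1|-1)=O(\rho_2/Q)=o(1)$. This gives
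$$Q-\Re\Gamma+D'+(Q-\rho_2)(y_1-1)\le1+o(1).$$
Inserting \eqref{y1} and \eqref{lowerQ}, we obtain
\begin{equation}\label{budget}
(1-o(1))\big(2A'/Q+D'+Q\eta\big)\le1+\theta(1-x_*)+o(1).
\end{equation}
In particular $A'=O(Q)$ and $\eta=O(1/Q)$.

The Gauss--Lucas theorem gives $|1-q_j|\le(1+\eta)\rho_j$, whence
\begin{equation}\label{lucas}
\Re q_j\ge\tfrac12-O(\eta\rho_j^2).
\end{equation}
Summing over $j\ge2$ shows that $\theta\ge\frac12-o(1)$. If $x\le1$, then Lemma \ref{basic}(ii) and \eqref{reu} give $\Re(q_1+\Gamma)\ge2m/(1+x)$. So in all cases $\theta(1+x_*)\ge1-o(1)$.

Put $W\coloneqq\sum_{j\ge2}|q_j-\frac\Gamma{m-1}|^2$. Then $A'/Q=\theta+W/Q+o(1)$, and \eqref{budget} becomes
$$\big(\theta(1+x_*)-1\big)+2W/Q+D'+Q\eta\le o(1).$$
Each of the four terms must therefore be $o(1)$. This proves the claims about $\theta$ and $\eta$. For $j\ge2$ we have $\eta\rho_j^2\le\eta A'=o(1)$, so \eqref{lucas} gives $|r_j|=1-\Re q_j+d_j\le\frac12+o(1)$.

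Finally, $\rho_j\asymp1$ for $j\ge2$, and $W=o(m)$. Hence $\E\lambda=\E\zeta=1-1/\theta+o(1)=-x+o(1)$, and so $K\le x+\frac1m\sum\Re z_i=o(1)$.
\end{proof}

\begin{proposition}[Separation of the zeroes]\label{separate}
We have $|u_i|\asymp1$ for all $i$.
\end{proposition}

\begin{proof}
The lower bound follows from $x\le1+o(1)$. By Proposition \ref{locate} we have $Q\asymp m$, $\alpha\asymp1$, and $\rho_j\le2$ for $j\ge2$. Thus $S\ge h(Q/\alpha)\gtrsim m$, and $|J|\lesssim e^{-\delta m}$.

Fix $0<\varrho\le\frac1{10}$ so small that $1-2\varrho\ge e^{-\delta}$, and let $|z-1|=\varrho$. Then $|f'(z)|\ge(1-2\varrho)^m|f'(1)|$, and so
$$|f(0)|=|Jf'(1)|/n\lesssim|f'(z)|/m.$$
For $j\ge2$ we have $|\zeta_j|=|r_j||1-\zeta_j|$ and $|z-\zeta_j|\ge\frac45|1-\zeta_j|$. Hence $|\zeta_j|\le\frac23|z-\zeta_j|$, and for $0\le t\le1$,
$$|tz-\zeta_j|\le t|z-\zeta_j|+(1-t)|\zeta_j|\le e^{-(1-t)/3}|z-\zeta_j|.$$
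Also $|tz-\zeta_1|\lesssim1\lesssim|z-\zeta_1|$. Integrating $f'$ from $0$ to $z$, we conclude that $|f(z)|\lesssim|f'(z)|/m$ on the circle $|z-1|=\varrho$.

The only critical point inside this circle is $\zeta_1$. Average $\log|f/f'|$ over the circle and apply Jensen's formula to obtain
$$\sum_i\log^+(\varrho|u_i|)\le\log(Q/m)+O(1)=O(1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{outlier}]
Put
\begin{gather*}
b\coloneqq\frac1m\sum_i|z_i|,\qquad U\coloneqq\frac1m\sum_i(|z_i|-b)^2,\qquad R\coloneqq\sum_j(\rho_j-\Re q_j),\\
u\coloneqq\frac1m\sum_iu_i,\qquad V\coloneqq\frac1m\sum_i|u_i-u|^2,\qquad V'\coloneqq\frac1m\sum_i(u_i-u)^2.
\end{gather*}
Since $u_i-\frac1{1+b}=\frac{(z_i+b)u_i}{1+b}$, Proposition \ref{separate} gives
\begin{equation}\label{Vbound}
V\lesssim\frac1m\sum_i|z_i+b|^2=U+2bK.
\end{equation}
The equation $f'(\zeta_1)/f(\zeta_1)=0$ can be written as $\sum_i(q_1-u_i)^{-1}=n/q_1$. Expanding each term about $u$, we get
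$$\frac n{q_1}=\frac m{q_1-u}+\frac{mV'}{(q_1-u)^3}+O(V/m^3).$$
Multiplying by $q_1(q_1-u)$ then gives
\begin{equation}\label{q1}
q_1=nu+V'/\theta+o(V).
\end{equation}

We now bound $M$ from below. Write $y_1=\frac{m+b}n+y'$. By \eqref{y1}, $ny'\ge x-b+(m-1)\eta$. Since $\sum_jy_j=m\E|\lambda|$, we also have $\sum_{j\ge2}y_j=(m-1)b-y'$. Chebyshev's sum inequality, applied to the indices $j\ge2$, gives
$$mM\ge\frac{m+b}n\rho_1+b\sum_{j\ge2}\rho_j+\Big(\rho_1-\frac1{m-1}\sum_{j\ge2}\rho_j\Big)y'.$$
The coefficient of $y'$ is $\gtrsim m$. Using $\sum q_j=2mu$ and then \eqref{q1}, we deduce that
\begin{align*}
mM&\ge2mb\Re u+\frac mn(1-b)\Re q_1+\delta(bR+x-b+m\eta)\\
&\ge m(1+b)\Re u-C|1-b|V+\delta(bR+x-b+m\eta).
\end{align*}
Next, use \eqref{reu}, Proposition \ref{separate}, the bound $1-|z_i|\ge(1-x_*)-\eta$, and the uniform convexity of $y\mapsto1/(1+y)$ on $[0,2]$. These give
$$(1+b)\Re u\ge1+\delta U+\delta(1-x_*)K-C\eta K.$$
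Moreover, \eqref{Vbound} gives $|1-b|V\lesssim U+(1-x_*+\eta+x-b)K$. Altogether,
$$0\ge m(M-1)\ge(\delta m-C)\big(U+(1-x_*)K\big)+(\delta-CK)(x-b+m\eta)+\delta bR.$$
Since $K=o(1)$, for large $n$ every term on the right is non-negative, and hence zero. So all the $z_i$ have the same modulus $b\le1$, and $(1-b)K=bR=0$.

If $b<1$, then $K=0$, and all the $z_i$ equal $-b$.

If $b=1$, then $R=0$. So the $q_j$ are real, and they are at least $\frac12$ by \eqref{lucas}. Also $\Re u_i=\frac12$ by \eqref{reu}, and $u$ is real by Lemma \ref{basic}(ii). Therefore $u=\frac12$ and $V'=-V$. By \eqref{q1}, $q_1=\frac n2-(2+o(1))V$, and Lemma \ref{basic}(ii) gives
$$\frac{m-1}4\le\sum_{j\ge2}q_j^2=\frac{m^2+3m}4-3mV-q_1^2=\frac{m-1}4-(1+o(1))mV.$$
Hence $V=0$, and all the $z_i$ equal $-1$.
\end{proof}

Theorems \ref{dichotomy}, \ref{polygon} and \ref{outlier} together prove Theorem \ref{contr}, and hence Theorem \ref{main}.

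\begin{remark}
The classification of equality cases does not extend to all degrees. For $1\le t\le2$, the cubic $f=(z-1)(z^2+tz+1)$ has its zeroes on the unit circle and has real critical points. Lemma \ref{basic}(ii) then gives $M(f,1,0)=1$.
\end{remark}

\section{Passing below the quadratic exponent in all degrees}\label{all-sec}

We now prove Theorem \ref{alldeg}. We use the following theorem of Zhang \cite[Theorem 1.3]{zhang-tz}. If $f$ is monic of degree $n\ge2$, its zeroes lie in the closed unit disk, and $f(a)=0$, then $\E|a-\zeta|^{-2}\ge1$. Equality holds only when $f=z^n-\omega$ with $|\omega|=1$.

The case $n=2$ of Conjecture \ref{tangzhang} is trivial, and Corollary \ref{holder} covers $n\ge n_0$. It therefore suffices to find an admissible exponent below $2$ for each fixed $n\ge3$.

Suppose there is none. Then there are exponents $s_k\in[\frac32,2)$ tending to $2$, and monic polynomials $f_k$ of degree $n$ with zeroes in the closed unit disk, such that $\E|a_k-\zeta|^{-s_k}<1$ at some zero $a_k$ of $f_k$. The distances $|a_k-\zeta_j|$ are all at least $1/m$. By compactness and Zhang's theorem, a subsequence of the $f_k$ converges to some $z^n-\omega$ with $|\omega|=1$.

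Apply affine changes of variable to arrange that $\E\lambda=0$ and $a_k=1$, and drop the index $k$. The resulting monic polynomials satisfy $\sum\zeta_j=0$ and $\eps^2\coloneqq\sum|\zeta_j|^2\to0$. Since $|f(0)|^{1/n}\le\|\lambda\|_2=\sigma_2(f)\le\sigma_\infty(f)$, they also satisfy
\begin{equation}\label{fail}
|f(0)|^{1/n}\,\big\|(1-\zeta)^{-1}\big\|_{3/2}<1.
\end{equation}
Put $X\coloneqq\sum(\Re\zeta_j)^2$ and $Y\coloneqq\sum(\Im\zeta_j)^2$. We have
$$-f(0)=\int_0^1n\prod_j(z-\zeta_j)\,dz=1-\frac n{2(m-1)}\sum_j\zeta_j^2+O(\eps^3).$$
Taylor expansion shows that the logarithm of the left side of \eqref{fail} is
$$\frac{Y-X}{2(m-1)}+\frac{\frac52X-Y}{2m}+O(\eps^3)=\frac{(3m-5)X+2Y}{4m(m-1)}+O(\eps^3).$$
As $m\ge2$ and $X+Y=\eps^2$, this is non-negative for small $\eps$. That contradicts \eqref{fail} and proves Theorem \ref{alldeg}. \qed

\end{document}
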